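# Distributions of finite type and boundary problems with a singular indefinite weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues of the Dirichlet problem $(-\Delta)^\ell y=\lambda\rho y$ in $\mathbb R^d$, where $\rho$ is a real distribution whose rescaled pieces span a finite-dimensional space. The weight may change sign, need not be a measure, and may have overlapping pieces. We find the growth exponent $\alpha$ of the counting function and prove that the bound $O(|\lambda|^\alpha)$ already implies an asymptotic formula with an almost periodic coefficient. An algebraic condition guarantees the bound, gives periods of the coefficient, and leads to Weyl's law. This condition holds for every dyadic refinable weight on the line with $\alpha\ne0,\ 1/(2\ell)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded open set. We consider the boundary problem
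$$(-\Delta)^\ell y-\lambda\rho y=0,\qquad y\in\mathring W_2^\ell(\Omega).\tag{1.1}$$
For a continuous weight $\rho$ the eigenvalues obey Weyl's law with exponent $d/(2\ell)$. For a singular weight the exponent depends on $\rho$, and an asymptotic formula can be expected only when $\rho$ has some structure.

The structure used most often is self-similarity without overlaps. For $d=\ell=1$ and a self-similar measure, Solomyak and Verbitsky [1] derived the asymptotics from the renewal theorem; see also [2], and [3] for higher orders. Vladimirov and Sheipak [4, 5] replaced the measure by the derivative of a self-similar function from $L_2$, which may change sign. For $d\ge2$, Naimark and Solomyak [6] obtained two-sided bounds for self-similar measures, and Endo [7] recently proved Weyl's law for non-arithmetic measures with separated pieces. For measures with overlaps the growth exponent is known in great generality [8], and renewal methods have been applied to particular families [9]. We know of no asymptotic formula for self-similar weights that change sign and have overlaps. For $d\ge2$ we know of none for self-similar weights that are not measures.

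The basic examples of such weights are the compactly supported solutions of refinement equations
$$\varphi(x)=\sum_{k\in\mathbb Z^d}p_k\,\varphi(bx-k),\tag{1.2}$$
where $b\ge2$ is an integer and the real coefficients $p_k$ vanish for all but finitely many $k$. They present two difficulties. First, a piece of $\varphi$ is not a multiple of $\varphi$. Passing to smaller pieces is described by matrices, which may be singular, reducible and of variable sign, so the matrix renewal theorems of [10, 11] do not apply. Second, for $d\ge2$ a distribution cannot be cut along the faces of a grid, and Dirichlet–Neumann bracketing is lost.

We overcome both for the class of *weights of finite type*, in every dimension and order. The main result is Theorem 4.1. It determines the exponent $\alpha$ and shows that, whenever the counting function is $O(|\lambda|^\alpha)$, it behaves like $|\lambda|^\alpha s(\lambda)$ with $s$ almost periodic in $\ln|\lambda|$. If the matrices have a single dominant irreducible block, the bound holds and $s(\mu\lambda)=s(\lambda)$ for every leading eigenvalue $\mu$ of their products. This one identity accounts for periodicity, for Weyl's law, and for the coincidence of the two branches of the spectrum. The theorem contains the asymptotic formulas of [1, 4, 5] and the Dirichlet case of [7].

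In place of a classical renewal theorem we use compactness and stability of the renewal inequality. In place of bracketing we use a localization estimate averaged over shifts of the grid. Several tools are borrowed. Ky Fan's inequality is used as in the Birman–Solomyak theory [12], cubes adapted to the weight as in [12, 13], and Riesz means as in [7].

Two questions remain open here. We do not decide when $s$ is non-constant. When the bound $O(|\lambda|^\alpha)$ fails we obtain only the exponent; an example shows that logarithmic factors then appear.

Section 2 contains the renewal theorem. Section 3 introduces weights of finite type. Section 4 treats the operator pencil and its spectrum, and Section 5 gives examples.

## 2. A renewal theorem

Let $A_1,\dots,A_n$ be linear operators in a real normed space $X$, and let $\omega_1,\dots,\omega_n>0$. For a word $w=k_1\dots k_m$, possibly empty, put $|w|=m$, $A_w=A_{k_m}\cdots A_{k_1}$ and $\omega_w=\omega_{k_1}\cdots\omega_{k_m}$. For a function $f$ on $X$ put $(\mathcal Lf)(v)=\sum_k\omega_kf(A_kv)$.

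Fix $\alpha>0$ and a function $u\colon X\to[0,\infty)$. We impose the following conditions.

- **(R1)** $\|A_w\|\le C\theta^{|w|}$ with $\theta<1$, and $h(v):=\sum_{w:\,\|A_wv\|>1}\omega_w\le C\|v\|^\alpha$.
- **(R2)** $u(v)=0$ for $\|v\|\le1$, and $u(tv+(1-t)z)\le u(v)+u(z)$ for $0\le t\le1$. In particular, $u(tv)$ is nondecreasing in $t\ge0$.
- **(R3)** For some $\kappa\in(0,\alpha)$, some $N\ge0$ and all $\varepsilon\in(0,1]$,
$$\mathcal Lu(v)\le u(v)\le\mathcal Lu((1+\varepsilon)v)+C\varepsilon^{-N}\|v\|^\kappa .$$

Put $\eta=(\alpha-\kappa)/(N+1)$ and $Z(v)=\int_0^1u(tv)\,dt/t$.

**Lemma 2.1.** *Under (R1)–(R3) we have $u(v)\le C\|v\|^\alpha$ and*
$$0\le Z(v)-\mathcal LZ(v)\le C\|v\|^{\alpha-\eta}\qquad(\|v\|\ge1).\tag{2.1}$$
*Moreover, for $0<\varepsilon<1$,*
$$|Z(v+z)-Z(v)|\le Z\Big(\frac v{1-\varepsilon}\Big)-Z((1-\varepsilon)v)+Z(z/\varepsilon)+Z(-z/\varepsilon).\tag{2.2}$$

*Proof.* Let $\mathcal T(v)$ be the finite set of words $w$ such that $\|A_xv\|>1$ for every prefix $x$ of $w$, including $w$ itself. Let $\Gamma(v)$ consist of the words outside $\mathcal T(v)$ whose proper prefixes all lie in $\mathcal T(v)$. Condition (R1) gives
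$$\sum_{w\in\mathcal T(v)}\omega_w\|A_wv\|^{\alpha-\eta}\le\sum_{i\ge0}2^{(i+1)(\alpha-\eta)}h(2^{-i}v)\le C\|v\|^\alpha,\qquad \sum_{w\in\Gamma(v)}\omega_w\le1+C\|v\|^\alpha.\tag{2.3}$$

For $w\in\mathcal T(v)$ put $\varepsilon_w=\|A_wv\|^{-\eta}$. If $xy\in\mathcal T(v)$, then $\varepsilon_x\le(C\theta^{|y|})^\eta$. Hence the product of the numbers $1+\varepsilon_w$ along any branch of $\mathcal T(v)$ is at most a constant $M$.

Start from $u(v/M)$ and apply the upper bound in (R3), with $\varepsilon=\varepsilon_w$, at every $w\in\mathcal T(v)$. The argument of $u$ at $w$ is $t_wA_wv$ with $t_w\le1$. So the terms at $\Gamma(v)$ vanish, and the error at $w$ is at most $C\omega_w\|A_wv\|^{\alpha-\eta}$. By (2.3), $u(v/M)\le C\|v\|^\alpha$.

It follows that $0\le Z((1+\varepsilon)v)-Z(v)\le C\varepsilon\|v\|^\alpha$. Integrating (R3) and taking $\varepsilon=\|v\|^{-\eta}$ gives (2.1). Finally, $Z$ inherits the inequality in (R2). Applying it to
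$$v+z=(1-\varepsilon)\frac v{1-\varepsilon}+\varepsilon\,\frac z\varepsilon,\qquad (1-\varepsilon)v=(1-\varepsilon)(v+z)+\varepsilon\,\frac{-(1-\varepsilon)z}\varepsilon$$
gives (2.2). ∎

We need one more condition. By Lemma 2.1 it is automatic when $\dim X<\infty$.

- **(R4)** For every $\delta>0$ the unit ball $B$ of $X$ is a finite union of sets in each of which any two vectors satisfy $u(t(v-v'))\le\delta t^\alpha$ for all $t>0$.

**Theorem 2.1.** *Under (R1)–(R4), for every $v\in X$ the function $e^{-\alpha t}Z(e^tv)$ is the sum of a Bohr almost periodic function and a function that tends to zero as $t\to+\infty$.*

*Proof.* Consider the functions $F_t(v)=e^{-\alpha t}Z(e^tv)$, $t\ge0$, on $B$ with the uniform norm. They are uniformly bounded and depend on $t$ in a Lipschitz way. If $v,v'$ lie in one of the sets in (R4), then (2.2) gives $|F_t(v)-F_t(v')|\le C\varepsilon+C\delta\varepsilon^{-\alpha}$ for all $t$ and all $\varepsilon\le1/2$. Hence the family $\{F_t\}$ is precompact.

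Let $v\in B$ and $s\ge0$. Apply (2.1) to the vectors $e^{t+s}A_wv$ with $w\in\mathcal T(e^sv)$. By (2.3),
$$F_{t+s}(v)=e^{-\alpha s}\sum_{w\in\Gamma(e^sv)}\omega_wF_t(e^sA_wv)+O(e^{-\eta t}),$$
uniformly in $s$ and $v$. The vectors $e^sA_wv$ here lie in $B$, and $e^{-\alpha s}\sum\omega_w\le C$. Therefore
$$\sup_{s\ge0}\|F_{t+s}-F_{t'+s}\|\le C\big(\|F_t-F_{t'}\|+e^{-\eta t}+e^{-\eta t'}\big).$$
Thus every sequence of translates $s\mapsto F_{t_j+s}(v)$, $t_j\ge0$, has a subsequence converging uniformly on $[0,\infty)$. For bounded $t_j$ this follows from Lipschitz continuity, and for $t_j\to\infty$ from the last estimate.

By Fréchet's theorem [14], a bounded continuous function on $[0,\infty)$ with this property is an almost periodic function plus $o(1)$. Vectors outside $B$ are covered by a shift of $t$. ∎

In particular, for $\tau\in\mathbb R$ the Fourier coefficients
$$U_\tau(v)=\lim_{T\to\infty}\frac1T\int_0^Te^{-(\alpha+i\tau)t}Z(e^tv)\,dt$$
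exist. They satisfy $U_\tau(tv)=t^{\alpha+i\tau}U_\tau(v)$ for $t>0$, $|U_\tau|\le U_0$ and $\mathcal LU_\tau=U_\tau$. By (2.2), for $0<\varepsilon\le1/2$,
$$|U_\tau(v+z)-U_\tau(v)|\le C\varepsilon U_0(v)+\varepsilon^{-\alpha}\big(U_0(z)+U_0(-z)\big).\tag{2.4}$$

## 3. Weights of finite type

### 3.1. Zoom operators

Test functions are real, and $E[y]=\int|\nabla^\ell y|^2dx$ is the form of $(-\Delta)^\ell$. For a real distribution $v$ and an open set $G$ put
$$\|v\|_G=\sup\{|\langle v,y^2\rangle|:\ y\in C_0^\infty(G),\ E[y]=1\}.$$
A real distribution $\rho$ on $\Omega$ is a *weight* if the form $\langle\rho,y^2\rangle$ extends to a compact form on $\mathring W_2^\ell(\Omega)$. For $2\ell>d$ every real element of $W_2^{-\ell}$ is a weight, because $W_2^\ell$ is an algebra and smooth functions are dense in $W_2^{-\ell}$. So every real distribution with compact support is a weight for large $\ell$.

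Fix an open set $W$ and contracting similarities $S_k$, with ratios $r_k$, in one of three ways.

- **(I) Partition of an interval.** $\Omega=W=(0,1)$, and the $S_kW$ are disjoint intervals whose closures have union $[0,1]$.
- **(II) Separated cells.** $\Omega=W$, and the $S_kW$ are disjoint subsets of $W$. The attractor $K$ of the $S_k$ lies in $W$ and contains $\operatorname{supp}\rho$.
- **(III) Cubic grid.** $W=(-1,3)^d$ and $S_kx=(x+k)/b$ with $k\in\{0,\dots,b-1\}^d$. The support of $\rho$ is compact in $\Omega$, and $\Omega\subset(0,1/2)^d$.

The last inclusion can always be arranged by a substitution $x\mapsto b^{-m}(x+j)$, which multiplies the eigenvalues by a constant.

Define the *zoom operators* by $A_kv=r_k^{2\ell}(v\circ S_k)|_W$. We say that $\rho$ has **finite type** if
$$V=\operatorname{Lin}\{A_w\rho:\ w\text{ a word}\}$$
is finite-dimensional. The weights of [1, 4, 5, 7] have $\dim V=1$. Weights obtained from solutions of (1.2) have finite type in case (III). Indeed, $\varphi(b^{-m}(x+j))$ is a linear combination of integer translates of $\varphi$, and only finitely many of these meet $W$.

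Equip $V$ with the norm $\|\cdot\|=\|\cdot\|_W$. A change of variables gives $\|A_wv\|=\|v\|_{S_wW}$, where $S_w=S_{k_1}\circ\dots\circ S_{k_m}$. In particular $\|A_k\|\le1$.

Normalized test functions with shrinking supports tend weakly to zero, so compactness of the form gives $\|A_w\rho\|\to0$ as $|w|\to\infty$. Since $\dim V<\infty$, there is $m_0$ such that $\|A_w\|\le1/2$ for $|w|\ge m_0$. Hence $\|A_w\|\le C\theta^{|w|}$ with $\theta<1$.

### 3.2. The spectral exponent

Put
$$\nu(\lambda)=\#\{w:\lambda\|A_w\|>1\},\qquad \alpha=\inf\Big\{p>0:\sum_w\|A_w\|^p<\infty\Big\}.$$
We call $\alpha$ the *spectral exponent*. It is also the infimum of those $p>0$ for which $\nu(\lambda)=O(\lambda^p)$. For the weights of [4], $2\alpha$ is the spectral order. **From now on we assume $\alpha>0$.**

The same definitions apply to invariant subspaces of $V$ and to their quotients. The *factors* of $V$ are the quotients of consecutive terms in a maximal chain of subspaces invariant under all $A_k$. By the Jordan–Hölder theorem they do not depend on the chain, up to order and isomorphism. A factor is *dominant* if its exponent equals $\alpha$.

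**Lemma 3.1.** *The number $\alpha$ is the largest exponent of a factor, and $\nu(\lambda)\ge c\lambda^\alpha$ for large $\lambda$. If there is exactly one dominant factor, then $\nu(\lambda)=O(\lambda^\alpha)$.*

*Proof. Step 1.* Suppose that $V$ is irreducible; the first estimates below are well known in this case (cf. [15]). Put $\Sigma_m(p)=\sum_{|w|=m}\|A_w\|^p$, which is submultiplicative in $m$.

For every unit vector $v$, the vectors $A_xv$ with $|x|\le\dim V$ span $V$. By compactness of the sphere, $\|D\|\le C\max_{|x|\le\dim V}\|DA_xv\|$ for every operator $D$. Take $D=A_w$ and sum over $|w|=m$. Since $\|A_k\|\le1$, we get
$$\sum_{|w|=m}\|A_wv\|^p\ge c\,\Sigma_m(p)\|v\|^p\qquad(\alpha\le p\le\alpha+1).$$

Iteration gives $\Sigma_{jm}(p)\ge(c\Sigma_m(p))^j$. So $c\Sigma_m(p)<1$ for $p>\alpha$, and therefore $\Sigma_m(\alpha)\le1/c$. Also $\Sigma_m(\alpha)\ge1$, since otherwise the series defining $\alpha$ would converge for some $p<\alpha$. Thus $\sum_{|w|=m}\|A_wv\|^\alpha\asymp\|v\|^\alpha$, uniformly in $m$. Extending words to a common length, we obtain
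$$\sum_{w\in\Gamma}\|A_wv\|^\alpha\asymp\|v\|^\alpha$$
uniformly over finite maximal antichains $\Gamma$ in the prefix order.

The antichain $\Gamma(\lambda v)$ of Section 2, with $\|v\|=1$, therefore has at least $c\lambda^\alpha$ elements. It has at most $1+C\nu(\lambda)$ elements, which gives the lower bound for $\nu$. The words with $2^{-i-1}<\|A_w\|\le2^{-i}$ form a union of at most $m_0$ antichains, so there are $O(2^{i\alpha})$ of them. Hence $\nu(\lambda)=O(\lambda^\alpha)$.

*Step 2.* Let the $A_k$ be block triangular with diagonal blocks $A_k'$ and $A_k''$, in either order. Suppose that the first family has counting function $O(\lambda^p)$ and the second has exponent less than $p$.

We have $\|A_w\|\le C\sum\|A'_x\|\,\|A''_y\|$. The sum is over splittings of $w$ into $x$ and $y$, in the appropriate order, with at most one letter between them. Choose $\vartheta<1$ so close to $1$ that $\sum_y(\vartheta^{-|y|}\|A''_y\|)^p<\infty$. If $\lambda\|A_w\|>1$, then $C\lambda\|A'_x\|\|A''_y\|>\vartheta^{|y|}$ for some splitting. Hence
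$$\nu(\lambda)\le C\sum_y\big(\lambda\vartheta^{-|y|}\|A''_y\|\big)^p=O(\lambda^p).$$
Induction along the chain, together with Step 1, proves the lemma. ∎

Suppose that there is exactly one dominant factor. A real number $\mu\ne0$ is a **leading eigenvalue** if, for some word $w$, it is an eigenvalue of $A_w$ on that factor and all other complex eigenvalues there have smaller modulus. The eigenvalue $\mu$ itself may be multiple.

Put $(\mathcal L_0f)(v)=\sum_kf(A_kv)$.

**Lemma 3.2.** *Let there be exactly one dominant factor. Let $\Psi\colon V\to[0,\infty)$ and $\Phi\colon V\to\mathbb C$ be fixed by $\mathcal L_0$, with $|\Phi(v)|\le\Psi(v)\le C\|v\|^\alpha$. Suppose that, for a unitary character $\chi$ of $\mathbb R\setminus\{0\}$,*
$$\Psi(tv)=|t|^\alpha\Psi(v),\qquad\Phi(tv)=\chi(t)|t|^\alpha\Phi(v).$$
*Suppose also that both functions satisfy $|f(v+z)-f(v)|\le C\varepsilon\Psi(v)+C\varepsilon^{-\alpha}\Psi(z)$ for $0<\varepsilon\le1/2$. Then $\Phi(\mu v)=|\mu|^\alpha\Phi(v)$ for every leading eigenvalue $\mu$.*

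*Proof.* We may assume $\Phi\not\equiv0$. Both functions are continuous. The set $V_0=\{\Psi=0\}$ is an invariant subspace, and both functions descend to $\bar V=V/V_0$. There $\Psi(v)\asymp\|v\|^\alpha$, and so $\sum_{|w|=m}\|A_wv\|^\alpha\asymp\|v\|^\alpha$.

Consequently a minimal nonzero invariant subspace $Y\subset\bar V$ is the dominant factor. The quotient $\bar V/Y$ then has exponent less than $\alpha$, so
$$\sum_{|w|=m}\operatorname{dist}(A_wv,Y)^\alpha\to0\qquad(m\to\infty).\tag{3.1}$$

Let $\gamma$ be the maximum of $|\Phi|/\Psi$ on $\bar V\setminus\{0\}$, and put $\mathcal M=\{v:|\Phi(v)|=\gamma\Psi(v)\}$. For $0\neq v\in\mathcal M$, equality in the triangle inequality for $\Phi=\mathcal L_0\Phi$ gives
$$\Phi(A_wv)=\frac{\Phi(v)}{\Psi(v)}\,\Psi(A_wv)\quad\text{for all }w.\tag{3.2}$$
Thus $\mathcal M$ is closed and invariant under the $A_k$ and under multiplication by real numbers. By (3.1) there are words for which $\operatorname{dist}(A_wv,Y)/\|A_wv\|$ is arbitrarily small. Hence $\mathcal M\cap Y\ne\{0\}$, and by irreducibility $\mathcal M\cap Y$ spans $Y$.

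Let $\mu$ be the leading eigenvalue of $A_w$. Choose $v\in\mathcal M\cap Y$ with a nonzero component in the root subspace of $\mu$. After normalization, the vectors $\mu^{-j}A_w^jv$ converge to an eigenvector $e\in\mathcal M$ with $A_we=\mu e$. Applying (3.2) to $e$ gives $\chi(\mu)=1$. ∎

### 3.3. Refinable distributions on the line

**Proposition 3.1.** *Let $\varphi$ be a real compactly supported solution of $\varphi(x)=\sum_{k=0}^Lp_k\varphi(2x-k)$, where $p_0p_L\ne0$. Let $\rho(x)=\varphi(2^mx)$, $2^m\ge L$, be a weight on $(0,1)$. Then $\rho$ has finite type in case (I) with $S_kx=(x+k)/2$, $k=0,1$. If $\alpha\ne1/(2\ell)$, there is exactly one dominant factor.*

This is a consequence of Protasov's description of the invariant subspaces of the transition matrices [16]. We include a short proof.

*Proof. Step 1.* Let $V(\varphi)$ be the complex span of the restrictions of the $\varphi(\cdot+j)$ to $(0,1)$. It is finite-dimensional and invariant, and the $A_k$ act nilpotently on $(V\otimes\mathbb C)/V(\varphi)$. So it suffices to count the dominant complex factors of $V(\varphi)$.

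Put $p(z)=\sum p_kz^k$. Suppose that $q(z^2)$ divides $p(z)q(z)$ for some nonconstant polynomial $q$ with $q(0)\neq0$. Put $\tilde p(z)=p(z)q(z)/q(z^2)$, and let $r\ge0$ be the multiplicity of the root $1$ of $q$. The function
$$f(\xi)=(i\xi)^r\hat\varphi(\xi)/q(e^{-i\xi})$$
is holomorphic near $0$ and satisfies $f(2\xi)=2^{r-1}\tilde p(e^{-i\xi})f(\xi)$. Iterating this identity shows that $f$ is entire and $|f(\xi)|\le C(1+|\xi|)^Ce^{C|\operatorname{Im}\xi|}$.

By the Paley–Wiener theorem, $f$ is the Fourier transform of a compactly supported complex distribution $\tilde\varphi$. It is refinable, with a polynomial of smaller degree, and $\varphi^{(r)}$ is a linear combination of its integer translates.

Repeating this step, we arrive at a distribution $\tilde\varphi$ whose polynomial admits no such $q$. A suitable power of $d/dx$ maps $V(\varphi)$ into $V(\tilde\varphi)$ and commutes with the $A_k$ up to a constant factor. Its kernel consists of polynomials.

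*Step 2.* We show that $V(\tilde\varphi)$ is zero or irreducible. Write $p$ for the polynomial of $\tilde\varphi$, and $L$ for its degree. On polynomials of degree less than $L$ define $T_0,T_1$ by
$$p(z)f(z)=(T_0f)(z^2)+z\,(T_1f)(z^2).$$
The refinement equation shows that the pair $(A_0,A_1)$ on $V(\tilde\varphi)$ is a quotient of the pair $2^{-2\ell}(T_0^{\mathsf T},T_1^{\mathsf T})$. So it suffices to prove that $(T_0,T_1)$ is irreducible.

The polynomials $p(z)$ and $p(-z)$ are coprime, since a common root $a$ would give $q=z-a^2$. If $T_0f=0$, then $pf$ is odd. Then $p(-z)$ divides $f$, and $f=0$. Thus $T_0$ is injective.

Let the column $\mathbf f$ be a basis of a nonzero invariant subspace, of dimension $k$. Then
$$p(z)\mathbf f(z)=(B_0+zB_1)\mathbf f(z^2),\qquad\det B_0\ne0 .$$
If $q$ is the greatest common divisor of the entries of $\mathbf f$, then $q(z^2)$ divides $p(z)q(z)$. This forces $q(0)\neq0$, and so $q$ is constant. Multiplying by the adjugate matrix, we see that $p$ divides the nonzero polynomial $\det(B_0+zB_1)$, whose degree is at most $k$. Hence $k=L$.

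*Step 3.* All factors of $V(\varphi)$, with at most one exception, therefore come from polynomials. These factors are one-dimensional, with $A_0=A_1=2^{-2\ell-j}$ and exponent $1/(2\ell+j)$, where $j\ge0$. If any of them occurs, then the one with $j=0$ occurs, because $A_0-A_1$ lowers the degree by one. So for $\alpha\neq1/(2\ell)$ none of them is dominant. ∎

## 4. The operator pencil and its spectrum

### 4.1. Operator model and localization

As in [4], we associate with (1.1) the pencil $T_\rho(\lambda)$ defined on $\mathring W_2^\ell(\Omega)$ by the form $E[y]-\lambda\langle\rho,y^2\rangle$.

Let $\operatorname{ind}(v,G)$ be the largest dimension of a subspace of $C_0^\infty(G)$ on which $\langle v,y^2\rangle>E[y]$ for $y\ne0$. Equivalently, it is the smallest codimension of a subspace on which $\langle v,y^2\rangle\le E[y]$. By the variational principle,
$$\operatorname{ind}T_\rho(\lambda):=\operatorname{ind}(\lambda\rho,\Omega)$$
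is the number of eigenvalues strictly between $0$ and $\lambda$. For $\lambda>0$ put $\mathcal N(\lambda)=\operatorname{ind}T_\rho(\lambda)+\operatorname{ind}T_\rho(-\lambda)$.

The index is monotone in $G$ and additive over disjoint open sets. It satisfies $\operatorname{ind}(A_kv,G)=\operatorname{ind}(v,S_kG)$ and Ky Fan's inequality, which is the inequality in (R2). Finally, $\operatorname{ind}(v,G)=\operatorname{ind}(-v,G)=0$ exactly when $\|v\|_G\le1$.

**Lemma 4.1.** *We have $\nu(\lambda)\le C+C\sum_{i\ge0}(1+i)^d\,\mathcal N(C2^{-i}\lambda)$.*

*Proof.* The space $V$ has a basis of vectors $A_x\rho$. So it suffices to count the words with $a_w:=\lambda\|\rho\|_{S_wW}>1$.

In cases (I) and (II), the words with $2^i<a_w\le2^{i+1}$ form at most $m_0$ antichains. The sets $S_wW$ in an antichain are disjoint, and each contributes at least one to $\mathcal N(2^{-i}\lambda)$. This gives the estimate.

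In case (III), discard finitely many short words, so that all remaining cubes $S_wW$ that meet $\operatorname{supp}\rho$ lie in $\Omega$. From the cubes with $a_w>2^i$ choose a disjoint family $\mathcal D_i$ greedily, beginning with the smallest. Then $\#\mathcal D_i\le\mathcal N(2^{-i}\lambda)$. Every cube with $a_w>2^i$ meets a member of $\mathcal D_i$ that is no larger.

Take a word $w$ of length $m$ with $2^i<a_w\le2^{i+1}$. Let $S_{w'}W\in\mathcal D_i$ meet $S_wW$, with $|w'|\ge m$. If $|w'|<m+m_0$, stop. Otherwise the prefix $w''$ of $w'$ of length $m$ satisfies $a_{w''}\ge2a_{w'}>2^{i+1}$, and its cube meets $S_wW$. Repeat the construction from $w''$.

The index $i$ increases at each repetition, so the process stops at some index $i'$ after at most $i'$ repetitions. Thus $S_wW$ lies within distance $C(1+i')b^{-m}$ of a member of $\mathcal D_{i'}$ of comparable size. Each such member is reached from at most $C(1+i')^d$ words. ∎

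**Lemma 4.2.** *Let $\nu(\lambda)=O(\lambda^p)$. Then on $X=V$ there are operators, weights $\omega_k$ and a function $u$ that satisfy (R1)–(R3) with $p$ in place of $\alpha$. Moreover, for all large $m$ and all $\varepsilon\in(0,1]$,*
$$\mathcal L_0^mu(\lambda\rho)\le\operatorname{ind}T_\rho(\lambda)\le\mathcal L_0^mu((1+\varepsilon)\lambda\rho)+C_m\varepsilon^{-N}|\lambda|^\kappa.\tag{4.1}$$

*Proof.* We use the following form of the Poincaré inequality. Divide a cube $B$ of side $2r$ into $\lceil1/\varepsilon\rceil^d$ equal cubes. Require all derivatives of $y$ of order less than $\ell$ to have mean zero on each of them. Under these $O(\varepsilon^{-d})$ linear conditions,
$$\sum_{j<\ell}r^{2(j-\ell)}\int_B|\nabla^jy|^2\le C\varepsilon^2\int_B|\nabla^\ell y|^2.\tag{4.2}$$
The upper bounds need only be proved for $\|v\|>1$, for small $\varepsilon$, and with $1+C\varepsilon$ in place of $1+\varepsilon$.

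*Step 1: cases (I) and (II).* Take the zoom operators, $\omega_k=1$ and $u(v)=\operatorname{ind}(v,W)$. Then (R1), (R2) and the inequality $\mathcal Lu\le u$ are clear.

In case (I), imposing $\ell$ conditions at each division point gives $u\le\mathcal Lu+C$.

In case (II), every $v\in V$ is supported in $K$. Fix $\chi\in C_0^\infty(\bigcup S_kW)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Then $\langle v,y^2\rangle=\langle v,(\chi y)^2\rangle$. By (4.2) for a cube containing $W$, we have $E[\chi y]\le(1+C\varepsilon)E[y]$ on a subspace of codimension $O(\varepsilon^{-d})$. Hence $u(v)\le\mathcal Lu((1+C\varepsilon)v)+C\varepsilon^{-d}$.

So (R3) holds in both cases, and (4.1) follows by iterating it $m$ times.

*Step 2: case (III), localization.* For $j\in J_m=\{0,\dots,2b^m-2\}^d$ put $W_{m,j}=b^{-m}(j+W)\subset W$ and
$$v_{m,j}(x)=b^{-2\ell m}v(b^{-m}(x+j)),\qquad x\in W .$$
If $v=A_x\rho$, then each $v_{m,j}$ is zero or equals some $A_w\rho$ with $|w|=|x|+m$, because $\Omega\subset(0,1/2)^d$. Different pairs $(m,j)$ give different words $w$. Consequently, for all $v\in V$, we have $v_{m,j}\in V$, $\|v_{m,j}\|\le C\theta^m\|v\|$, and
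$$\sum_mH_m(v)\le C\|v\|^p,\qquad\text{where }H_m(v)=\#\{j\in J_m:\|v_{m,j}\|>1\}.\tag{4.3}$$

Let $Q(x,r)$ denote the open cube with centre $x$ and half-side $r$. For $x\in[0,2]^d$ put
$$r(x)=\sup\{r\le1:\|v\|_{Q(x,r)}\le\varepsilon\}.$$
This function is $1$-Lipschitz in the maximum norm. It is bounded away from zero, since each $Q(x,b^{-m})$ lies in some $W_{m,j}$ with $j\in J_m$.

Choose a maximal family of points $x_i\in[0,2]^d$ for which the cubes $Q(x_i,\varrho_i/20)$ are disjoint, where $\varrho_i=r(x_i)$. Then the cubes $Q(x_i,\varrho_i/8)$ cover $[0,2]^d$. The cubes $B_i=Q(x_i,\varrho_i/2)$ have bounded overlap, intersecting ones have comparable sizes, and $\|v\|_{B_i}\le\varepsilon$.

If $b^{-m-1}\le\varrho_i<b^{-m}$, then $\|v\|_{Q(x_i,b^{-m})}>\varepsilon$. So there are at most $CH_m(v/\varepsilon)$ such indices $i$. There are at most $C$ indices with $\varrho_i=1$.

Take nonnegative $\phi_i\in C_0^\infty(Q(x_i,\varrho_i/4))$ with $\sum\phi_i\le1$ everywhere and $\sum\phi_i=1$ near $[0,2]^d$. Take also $\tilde\phi_i\in C_0^\infty(B_i)$ equal to $1$ on $\operatorname{supp}\phi_i$. Both can be chosen with derivatives of order $j$ bounded by $C\varrho_i^{-j}$.

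Let $G\subset(0,2)^d$ be open, let $F$ be closed, and put $I=\{i:B_i\cap F\ne\emptyset\}$. We claim that, for small $\varepsilon$,
$$\operatorname{ind}(v,G)\le\operatorname{ind}\big((1+C_1\varepsilon)v,\,G\setminus F\big)+C\varepsilon^{-d}\,\#I.\tag{4.4}$$

Put $\psi=\sum_{i\in I}\phi_i$. For $y\in C_0^\infty(G)$ the function $z=(1-\psi)y$ belongs to $C_0^\infty(G\setminus F)$. Impose on $y$ the conditions of (4.2) for every $B_i$ with $i\in I$. Leibniz' rule then gives $E[z]\le(1+C\varepsilon)E[y]$. Moreover,
$$y^2-z^2=\sum_{i\in I}\big(\phi_i(2-\psi)y\big)\big(\tilde\phi_iy\big).$$
Both factors in the $i$th term are supported in $B_i$ and have energy at most $C\int_{B_i}|\nabla^\ell y|^2$. Hence $|\langle v,y^2-z^2\rangle|\le C\varepsilon E[y]$.

A further $\operatorname{ind}((1+C_1\varepsilon)v,G\setminus F)$ linear conditions on $y$ ensure that $\langle v,z^2\rangle\le E[z]/(1+C_1\varepsilon)$. If $C_1$ is large and $\varepsilon$ is small, these estimates give $\langle v,y^2\rangle\le E[y]$. This proves (4.4).

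*Step 3: case (III), averaging.* Let $F$ be the union of the faces of a cubic grid of fixed mesh, shifted uniformly at random. The cube $B_i$ meets $F$ with probability at most $C\varrho_i$. Since $H_m\le2^db^{md}$, estimate (4.3) gives $H_m(v)\le Cb^{m/2}\|v\|^\kappa$ with $\kappa=p(1-\frac1{2d})$. So for $\|v\|>1$ the mean of the last term in (4.4) is at most
$$C\varepsilon^{-d}\Big(1+\sum_mb^{-m}H_m(v/\varepsilon)\Big)\le C\varepsilon^{-d-p}\|v\|^\kappa.\tag{4.5}$$

Put $Q=(0,1)^d$ and
$$u(v)=\int_{[0,1)^d}\operatorname{ind}(v,\xi+Q)\,d\xi .$$
The integrand is lower semicontinuous, and (R2) holds.

Divide $\xi+Q$ into $b^d$ equal cubes. They are the cubes $b^{-1}(k+\{b\xi\}+Q)$ with $k-\lfloor b\xi\rfloor\in\{0,\dots,b-1\}^d$. The fractional part $\{b\xi\}$ is uniformly distributed and independent of $\lfloor b\xi\rfloor$. Hence the mean of the sum of their indices is $\sum_{k\in J_1}\omega_ku(v_{1,k})$, where
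$$\sum_k\omega_kz^k=b^{-d}\prod_{i=1}^d(1+z_i+\dots+z_i^{b-1})^2 .$$

We use these weights and the operators $v\mapsto v_{1,k}$, $k\in J_1$. Condition (R3) follows from additivity of the index, (4.4) and (4.5).

The words of length $m$ that produce $v_{m,j}$ have total weight equal to the coefficient of $z^j$ in $b^{-md}\prod_i(1+\dots+z_i^{b^m-1})^2$. This coefficient is at most $1$, so (R1) follows from (4.3).

Finally, let $m$ be so large that every cube of side $2b^{-m}$ meeting $\operatorname{supp}\rho$ lies in $\Omega$. Apply (4.4) and (4.5) with $v=\lambda\rho$, $G=\Omega$ and a grid of mesh $b^{-m}$. The mean of $\operatorname{ind}(v,\Omega\setminus F)$ equals $\mathcal L_0^mu(v)$, and (4.1) follows. ∎

### 4.2. Asymptotics of the spectrum

**Theorem 4.1.** *Let $\rho$ be a weight of finite type with spectral exponent $\alpha>0$.*

1. *We have $\ln\mathcal N(\lambda)/\ln\lambda\to\alpha$ as $\lambda\to+\infty$.*

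2. *Suppose that $\mathcal N(\lambda)=O(\lambda^\alpha)$. Then $\mathcal N(\lambda)\asymp\lambda^\alpha$, and there is a bounded function $s\ge0$ on $\mathbb R\setminus\{0\}$ with the following properties. The functions $s(\pm e^t)$ are almost periodic in the sense of Stepanov. The function $\sigma(\lambda)=|\lambda|^\alpha s(\lambda)$ is nondecreasing in $|\lambda|$ on each half-line. For every $\varepsilon>0$,*
$$\sigma(e^{-\varepsilon}\lambda)+o(|\lambda|^\alpha)\le\operatorname{ind}T_\rho(\lambda)\le\sigma(e^{\varepsilon}\lambda)+o(|\lambda|^\alpha),\qquad\lambda\to\pm\infty.\tag{4.6}$$
*If, in addition, we are in case (I) with $\ell=1$ and $\rho\in W_2^{-1}[0,1]$, then the functions $s(\pm e^t)$ are Bohr almost periodic and*
$$\operatorname{ind}T_\rho(\lambda)=|\lambda|^\alpha\big(s(\lambda)+o(1)\big).\tag{4.7}$$

3. *If there is exactly one dominant factor, then $\mathcal N(\lambda)=O(\lambda^\alpha)$, and*
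$$s(\mu\lambda)=s(\lambda)\quad\text{for every leading eigenvalue }\mu.\tag{4.8}$$
*In particular, suppose that two leading eigenvalues have incommensurable logarithms of moduli. Then Weyl's law holds:*
$$\operatorname{ind}T_\rho(\lambda)=\big(c_\pm+o(1)\big)|\lambda|^\alpha\quad(\lambda\to\pm\infty),\qquad c_++c_->0 .$$
*If also some leading eigenvalue is negative, then $c_+=c_-$.*

Proposition 3.1 gives the following consequence.

**Corollary 4.1.** *All conclusions of Theorem 4.1 hold for every dyadic refinable weight on the line whose exponent differs from $0$ and $1/(2\ell)$.*

*Proof of Theorem 4.1. Step 1: the order of growth.* By Lemmas 4.2 and 2.1, $\nu(\lambda)=O(\lambda^p)$ implies $\mathcal N(\lambda)=O(\lambda^p)$. This gives the upper bound in assertion 1 and, by Lemma 3.1, the first claim of assertion 3.

Lemmas 3.1 and 4.1 give, for large $\lambda$,
$$c\lambda^\alpha\le C+C\sum_{i\ge0}(1+i)^d\mathcal N(C2^{-i}\lambda).$$
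Only $O(\ln\lambda)$ terms are nonzero, so assertion 1 follows.

From now on let $\mathcal N(\lambda)=O(\lambda^\alpha)$. For a sufficiently large fixed $i_0$, the terms with $i>i_0$ contribute at most $c\lambda^\alpha/2$. Hence $\mathcal N(\lambda)\asymp\lambda^\alpha$. Lemma 4.1 also gives $\nu(\lambda)=O(\lambda^\alpha)$, so Lemma 4.2 and Theorem 2.1 apply with exponent $\alpha$.

*Step 2: the asymptotic formula.* Put $\mathcal Z(\lambda)=\int_0^1\operatorname{ind}T_\rho(t\lambda)\,dt/t$. Integrating (4.1) and taking $\varepsilon=|\lambda|^{-\eta}$, we get for every large $m$
$$\mathcal Z(\lambda)=\mathcal L_0^mZ(\lambda\rho)+O(|\lambda|^{\alpha-\eta}).\tag{4.9}$$
By Theorem 2.1, $\mathcal Z(\lambda)=|\lambda|^\alpha(S(\lambda)+o(1))$, where the functions $S(\pm e^t)$ are Bohr almost periodic.

The function $\mathcal Z(\pm e^t)$ is convex in $t$. Shifting $t$ by large almost periods and passing to the limit, we find that $e^{\alpha t}S(\pm e^t)$ is convex as well. Define $\sigma(\pm e^t)$ as its right derivative. Then $\sigma$ is monotone and $s$ is bounded and nonnegative.

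The inequalities
$$\frac{\mathcal Z(\lambda)-\mathcal Z(e^{-\varepsilon}\lambda)}\varepsilon\le\operatorname{ind}T_\rho(\lambda)\le\frac{\mathcal Z(e^\varepsilon\lambda)-\mathcal Z(\lambda)}\varepsilon\tag{4.10}$$
give (4.6).

Put $s_\varepsilon(\lambda)=\varepsilon^{-1}(e^{\alpha\varepsilon}S(e^\varepsilon\lambda)-S(\lambda))$. These functions are Bohr almost periodic in $t=\ln|\lambda|$. By monotonicity of $\sigma$, the integral of $|s_\varepsilon-s|$ over any $t$-interval of length one is $O(\varepsilon)$. So $s$ is Stepanov almost periodic.

*Step 3: the Sturm–Liouville case.* Here $u(v)=\operatorname{ind}(v,(0,1))$, and the eigenvalues for every weight in $W_2^{-1}[0,1]$ are simple [4, Theorem 4.1].

Fix $R>1$. The ball $\|v\|\le R$ is compact in the norm of forms. So for all sufficiently small $\varepsilon$ we have $u(e^\varepsilon v)-u(v)\le1$ on this ball; otherwise some limit weight would have a double eigenvalue $1$.

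For arbitrary $v$, cut the interval into the cells $S_wW$ with $w\in\Gamma(v/R)$. The cuts impose fewer than $\#\Gamma(v/R)$ conditions. Therefore
$$u(e^\varepsilon v)-u(v)\le2\,\#\Gamma(v/R)\le C+C(\|v\|/R)^\alpha .$$
Since $R$ is arbitrary, (4.10) shows that
$$\lim_{\varepsilon\to0}\ \limsup_{|\lambda|\to\infty}\big||\lambda|^{-\alpha}\operatorname{ind}T_\rho(\lambda)-s_\varepsilon(\lambda)\big|=0 .$$
The supremum of the modulus of an almost periodic function equals its upper limit at infinity. Hence $s_\varepsilon\to s$ uniformly, and (4.7) follows.

*Step 4: invariance of the coefficient.* By (4.9), the Fourier coefficient of $S(\pm e^t)$ at frequency $\tau$ equals $\mathcal L_0^mU_\tau(\pm\rho)$ for every large $m$. In particular, $\mathcal L_0^mU_0(\pm A_x\rho)$ is bounded in $m$ for each word $x$. The function $U_0$ is homogeneous and satisfies Ky Fan's inequality. So $\mathcal L_0^mU_0(v)\le C\|v\|^\alpha$ on $V$, uniformly in $m$.

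Let $\Phi_\tau(v)$ be a fixed Banach limit of $\mathcal L_0^mU_\tau(v)$ as $m\to\infty$. Then $\mathcal L_0\Phi_\tau=\Phi_\tau$ and $|\Phi_\tau|\le\Phi_0$. Homogeneity and (2.4) pass to the limit. Apply Lemma 3.2 with
$$\Psi(v)=\Phi_0(v)+\Phi_0(-v),\qquad\Phi(v)=\Phi_\tau(v)\pm\Phi_\tau(-v).$$
The corresponding characters are $|t|^{i\tau}$ and $\operatorname{sgn}t\cdot|t|^{i\tau}$. We obtain $\Phi_\tau(\mu v)=|\mu|^\alpha\Phi_\tau(v)$.

The functions $S(\pm e^t)$ and $S(\pm\mu e^t)$ have Fourier coefficients $\Phi_\tau(\pm\rho)$ and $|\mu|^{-\alpha}\Phi_\tau(\pm\mu\rho)$. They therefore coincide, which proves (4.8).

Under the incommensurability assumption, the continuous function $S$ is invariant under a dense group of dilations. So it is constant on each half-line, and (4.6) becomes Weyl's law. ∎

## 5. Examples

In all examples $\ell=1$.

### 5.1. Self-similar weights

For the weights of [4] we are in case (I) with $A_k\rho=a_kd_k\rho$. Every nonzero number $a_kd_k$ is a leading eigenvalue. So (4.7) and (4.8) give the asymptotic formulas of [4, 5], with no need to distinguish parities.

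For the measures of [7] we are in case (II) with $A_k\rho=p_kr_k^{2-d}\rho$. We recover the Dirichlet Weyl law of that paper and obtain its arithmetic counterpart.

### 5.2. Overlaps can remove the oscillation

Let $\varphi$ be the solution of
$$\varphi(x)=\tfrac25\big(3\varphi(2x)-\varphi(2x-1)+3\varphi(2x-2)\big),\qquad\hat\varphi(0)=1 .$$
The product formula for $\hat\varphi$ gives $|\hat\varphi(\xi)|\le C(1+|\xi|)^{\log_2(7/5)}$. Since $(7/5)^2<2$, we have $\varphi\in W_2^{-1}$.

The space $V(\varphi)$ is nonzero. Otherwise $\varphi=\sum a_j\delta_j$, and the polynomial $a(z)=\sum a_jz^j$ would satisfy $5a(z^2)=(3-z+3z^2)a(z)$. Comparing leading coefficients rules this out.

The zoom operators are the transposes of $M_0/10$ and $M_1/10$, where
$$M_0=\begin{pmatrix}3&0\\3&-1\end{pmatrix},\qquad M_1=\begin{pmatrix}-1&3\\0&3\end{pmatrix}.$$
These matrices are invertible, so $\alpha>0$. The product $M_0M_1$ has eigenvalues $3e^{\pm i\pi/3}$, so the pair is irreducible. The products $M_0$, $M_0^2M_1$ and $(M_0M_1)^3$ give the leading eigenvalues
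$$3/10,\qquad(6+3\sqrt7)/10^3,\qquad-27/10^6 .$$
No positive power of $6+3\sqrt7$ is rational. Therefore $\operatorname{ind}T_\rho(\lambda)\sim c|\lambda|^\alpha$ as $\lambda\to\pm\infty$, with the same $c>0$ for both signs. Thus Weyl's law holds although the self-similarity is purely dyadic.

### 5.3. A potential in $\mathbb R^d$ that is not a measure

Let $d\ge2$. Let $P$ be the bounded function on $Q=(0,1)^d$ defined by $P((x+k)/b)=d_kP(x)+\beta_k$, where $|d_k|<1$, and extend it by zero. Suppose that $\partial_1P\ne0$ in $Q$ and $\sum_k(|d_k|/b)^{d-1}>1$.

Take $\rho=\partial_1P$, placed as in case (III). It is a weight by Rellich's theorem. It is not a measure, because $\sum_k|d_k|b^{1-d}>1$ would force infinite total variation.

Up to nilpotent factors, $V$ is contained in the span of the $\partial_1$-derivatives of integer translates of $P$ and of the indicator of $Q$. Restriction to $Q$ gives a one-dimensional factor with $A_k=d_k/b$.

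If $v$ vanishes in $Q$, then $A_wv\neq0$ for only $O(b^{m(d-1)})$ words of length $m$. Also $\|A_wv\|\le Cb^{-m}$, since $v$ is the derivative of a bounded function. So all other factors have exponent at most $d-1$.

Theorem 4.1 therefore applies, with $\alpha>d-1$ determined by $\sum_k(|d_k|/b)^\alpha=1$. Suppose that two of the numbers $\ln(|d_k|/b)$, $d_k\neq0$, are incommensurable and that some $d_k$ is negative. Then the Dirichlet Schrödinger operator $-\Delta-\lambda\,\partial_1P$ has $(c+o(1))|\lambda|^\alpha$ negative eigenvalues, with $c>0$.

### 5.4. The Weierstrass function

Theorem 2.1 also covers weights that are not of finite type. Let $\rho=P'$ on $(0,1)$, where
$$P(x)=\sum_{j\ge0}b^{-jH}\cos(2\pi b^jx),\qquad0<H<1 .$$

**Proposition 5.1.** *Formula (4.7) holds with $\alpha=1/(1+H)$ and a positive continuous function $s$ satisfying $s(b^{1+H}\lambda)=s(\lambda)$.*

*Proof.* Use the partition into $b$ equal intervals and put $q=b^{-1-H}$, so that $bq^\alpha=1$. Then $A_k\rho=q\rho+g_k$ with smooth $g_k$. Take $X=\mathbb R\rho\oplus C^1[0,1]$, with a direct sum norm that dominates $\|\cdot\|_W$, and $u(v)=\operatorname{ind}(v,(0,1))$.

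Since $q>b^{-2}$, we have $\|A_w\|\le Cq^{|w|}$. This gives (R1), while (R2) and (R3) hold as in case (I). For a bounded function $g$ we have $u(g)\le\lfloor\pi^{-1}\|g\|_\infty^{1/2}\rfloor\le\|g\|_\infty^\alpha$. So (R4) follows from the Arzelà–Ascoli theorem.

Steps 2 and 3 of the proof of Theorem 4.1 now apply and give (4.7). Since $\alpha>1/2$, we have $U_0(\pm g_k)=0$. By (2.4),
$$U_\tau(\pm\rho)=bU_\tau(\pm q\rho)=q^{i\tau}U_\tau(\pm\rho),$$
which gives the period.

The function $P$ has unbounded variation, so no distribution $\rho+g$ with continuous $g$ has constant sign. The weights $q^{-|w|}A_w\rho$ are of this form, with $g$ in a compact subset of $C[0,1]$. Hence there is $R$ such that $u(\pm Rq^{-|w|}A_w\rho)\ge1$ for all $w$. Thus $u(\pm Rq^{-m}\rho)\ge b^m$, and $s>0$. ∎

### 5.5. The Takagi function

The hypothesis $\mathcal N(\lambda)=O(\lambda^\alpha)$ cannot be dropped. Let $\rho=P'$, where $P(x)=\sum_{j\ge0}2^{-j}\operatorname{dist}(2^jx,\mathbb Z)$. Then $A_0\rho=(\rho+1)/4$ and $A_1\rho=(\rho-1)/4$. So $\alpha=1/2$, and there are two dominant factors.

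**Proposition 5.2.** *As $\lambda\to\pm\infty$,*
$$\operatorname{ind}T_\rho(\lambda)\sim\frac{\Gamma(3/4)}{2\pi^{3/2}}\,|\lambda|^{1/2}\big(\log_2|\lambda|\big)^{1/4}.$$

*Proof.* Write $|\lambda|=4^mt$ with $1\le t<4$. For $|w|=m$ we have $A_w\rho=4^{-m}(\rho+\xi_w)$, where $\xi_w$ runs over the sums of $m$ signs. Cutting at the dyadic points of level $m$ gives
$$\operatorname{ind}T_\rho(\lambda)=\sum_{|w|=m}u\big(\pm t(\rho+\xi_w)\big)+O(2^m).$$
For a constant weight $c$ we have $u(c)=\pi^{-1}\sqrt{c_+}+O(1)$. By Ky Fan's inequality, each term therefore equals $(1+O(\varepsilon))\pi^{-1}\sqrt{t(\pm\xi_w)_+}+O_\varepsilon(1)$.

By the central limit theorem, with convergence of moments,
$$2^{-m}\sum_{|w|=m}\sqrt{(\pm\xi_w)_+}\sim\frac{\Gamma(3/4)}{2\sqrt\pi}\,(2m)^{1/4}.$$
Let first $m\to\infty$ and then $\varepsilon\to0$. ∎
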